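\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Sharp Exponents for the Chromatic Numbers of 5-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak chromatic number of a polytope is the least number of colors needed to color its vertices with no monochromatic facet. For simplicial $5$-polytopes with $n$ vertices it is known to be $O(n^{1/4})$. We show that this exponent is optimal, by constructing simplicial $5$-polytopes in which every set of $n^{3/4+o(1)}$ vertices contains a facet. The same polytopes give the optimal exponents for faces with three and four vertices, and for $k$-uniform hypergraphs embedded in $\R^4$, $k=3,4,5$. We also obtain a polynomial lower bound in every dimension $d\ge5$. The proof combines random points in thin strips with a container argument that keeps the strips empty of all other points.
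\end{abstract}

\section{Introduction}

\subsection{Background}

\textbf{Coloring the faces of a polytope.} Let $Q$ be a simplicial $d$-polytope with $n$ vertices. Call a set of vertices \emph{$k$-independent} if it contains no face with exactly $k$ vertices. We write $\alpha_k(Q)$ for the largest size of such a set, and $\chi_k(Q)$ for the least number of such sets that cover all the vertices. Thus $\chi_k(Q)\ge n/\alpha_k(Q)$. The number $\chi_d(Q)$ is the \emph{weak chromatic number} of $Q$, the number $n-\alpha_d(Q)$ is its \emph{transversal number}, and $1-\alpha_d(Q)/n$ is its \emph{transversal ratio}. For $d=3$ the chromatic numbers are bounded, by planarity. How large they can be in higher dimensions was studied by Briggs, Dobbins and Lee~\cite{BDL}, motivated by work of Holmsen, Pach and Tverberg~\cite{HPT}.

\medskip\noindent\textbf{Quantitative bounds.} The upper bound in~\cite{BDL} is
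\begin{equation}\label{eq:upper}
 \chi_d(Q)=O\bigl(n^{(\lfloor d/2\rfloor-1)/(d-1)}\bigr),
\end{equation}
which is $O(n^{1/4})$ for $d=5$. The lower bounds have been far smaller. Cyclic polytopes of even dimension have transversal ratio tending to $1/2$, and Novik and Zheng~\cite{NZ} reached $2/5$ in odd dimensions $d\ge5$. The closest earlier result is due to Dobbins and Lee~\cite{DL}. For every $d\ge6$ they constructed $d$-polytopes with transversal ratio tending to $1$, and hence with unbounded weak chromatic number. Their argument rests on the density Hales--Jewett theorem and gives very slow growth. We know of no earlier lower bound on $\chi_d(Q)$ that is polynomial in $n$.

\medskip\noindent\textbf{Hypergraphs embedded in Euclidean space.} A $k$-uniform hypergraph is \emph{embeddable} in $\R^d$ if its vertices can be placed so that its edges span $(k-1)$-simplices, any two of which are disjoint or meet in a common face. Heise, Panagiotou, Pikhurko and Taraz~\cite{HPPT} asked for the largest chromatic number of such a hypergraph on $n$ vertices. They proved a lower bound of order $\log n/\log\log n$ when $d\ge2k-3$ and $k\ge3$. Lee and Nevo~\cite{LN} showed that the chromatic number is unbounded whenever $3\le k\le d$, and left the case $k=d+1$ open.

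\subsection{Our results}

We determine the exponent for $5$-polytopes.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $n$, there is a simplicial $5$-polytope $Q$ with $n$ vertices such that
\[
 \alpha_k(Q)\le n^{\frac{k-2}{k-1}+\eps}\qquad\text{for }k=3,4,5.
\]
Conversely, every simplicial $5$-polytope with $n$ vertices has $\chi_k=O(n^{1/(k-1)})$ for these $k$. In particular, the largest weak chromatic number of such a polytope is $n^{1/4+o(1)}$, and the largest transversal number is $n-n^{3/4+o(1)}$.
\end{theorem}

\begin{corollary}\label{cor:embed}
For $k=3,4,5$, the largest chromatic number of a $k$-uniform hypergraph on $n$ vertices that is embeddable in $\R^4$ is $n^{1/(k-1)+o(1)}$.
\end{corollary}

\begin{theorem}\label{thm:high}
For every fixed $d\ge5$ there are simplicial $d$-polytopes with $n$ vertices and $\alpha_d\le n^{\frac{d-2}{d-1}+o(1)}$. Their weak chromatic number is at least $n^{1/(d-1)-o(1)}$.
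\end{theorem}

\noindent\textbf{Discussion.} Our starting point is an idea from Keller's lower bound on the Hadwiger--Debrunner numbers~\cite{Keller}. Earlier constructions, following Balogh and Solymosi~\cite{BS}, used exactly collinear points. Keller instead takes uniformly random points in a square and calls a tuple collinear if it lies in a strip of width about $1/n$. With hypergraph containers~\cite{BMS,ST}, she shows that every set of $n^{(k-2)/(k-1)}$ of the points, up to logarithmic factors, contains such a $k$-tuple.

To obtain a face we need two further properties. The tuple must have a prescribed shape inside its strip, and the strip must contain no other point. The second property is not monotone, so we build the containers directly, in the style of Kleitman and Winston~\cite{KW}. A related emptiness requirement, in a much denser regime, appears in the work of Hoshen and Samotij on $\eps$-nets for lines~\cite{HS}. We also use three standard tools: lifting by polynomials, the $L^2$ smoothing of the Radon transform, and an exponential potential as in~\cite{Rag}. The lower bounds are proved in full below. The upper bounds use the Upper Bound Theorem~\cite{McM} and, for Corollary~\ref{cor:embed} only, an inequality of Adiprasito~\cite{Adi}.

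\medskip\noindent\textbf{Open problem.} For $d\ge6$, Theorem~\ref{thm:high} does not match~\eqref{eq:upper}, and we do not determine the exponent. Our method gives no bound for $4$-polytopes or for hypergraphs in $\R^3$.

\subsection{Organization of the paper}

Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:planar} proves a theorem on random planar point sets, which is the main part of the work. Section~\ref{sec:five} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:embed}, and Section~\ref{sec:high} deduces Theorem~\ref{thm:high}.

\section{Proof overview}\label{sec:overview}

We describe the case $d=k=5$ and ignore factors $n^{o(1)}$.

\medskip\noindent\textbf{From facets to thin ellipses.} Lift $n$ random points of the unit square by $(x,y)\mapsto(x,x^2,y,xy,y^2)$. Five points span a facet if they lie on an ellipse that has all the other points outside it. We look for five points close to an arc of a thin ellipse of area about $1/n$. A \emph{probe} describes one such attempt. It has five \emph{targets} along the arc and a \emph{guard}, which is a parallelogram around the ellipse. We succeed if each target receives a point and the guard contains no sixth point.

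\medskip\noindent\textbf{Probes in a container.} Let $I$ be a large set of sample points, and suppose we know a region $C\supseteq I$ of area at least $n^{-1/4}$. Along a typical line, we find a scale at which $C$ is spread out. Bending the line into a thin arc hardly changes the length of its intersection with $C$. This gives many probes whose targets lie in $C$ and whose guards overlap evenly.

\medskip\noindent\textbf{One container step.} In five rounds of $s\approx n^{3/4}$ steps each, we select points of $I$ that hit the first targets of many probes, then the second targets of many of these, and so on. If the process stalls, then $I$ avoids a noticeable part of $C$, and we pass to a smaller container. The containers have short descriptions, so a small one holds too few sample points to contain $I$. Hence the five rounds are eventually completed.

\medskip\noindent\textbf{Finding an empty guard.} A potential function keeps the guards of the surviving probes from overlapping heavily, so that $O(s\log n)$ further points cannot occupy all of them. On the other hand, a union bound shows that if all these guards are occupied, then $O(s\log n)$ sample points suffice to occupy them. So one guard contains no sixth point, and $I$ contains a facet.

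\section{Isolated patterns in a random planar set}\label{sec:planar}

\subsection{The statement and the parameters}

Sample $n$ independent uniform points in $[0,1]^2$, and put $r=n^{-1/2}/\log n$. Let $P$ be the set of sample points at distance at least $r$ from all other sample points. A \emph{frame} is an affine coordinate system of the form
\[
 X=\frac{x-x_0}{\sigma},\qquad Y=\frac{y-ux-v}{w},\qquad \sigma,w>0.
\]

\begin{theorem}\label{thm:planar}
For every $k\ge3$ and $\eps>0$ there is an integer $B$ with the following property. Let $g_1,\dots,g_k:[0,1]\to\R$ be continuous, let $0<\eta\le1$, and let $K\ge1+\max_j\|g_j\|_\infty$. With probability tending to one, $|P|\ge n/2$, and every $I\subseteq P$ with $|I|\ge n^{\frac{k-2}{k-1}+\eps}$ contains points $p_1,\dots,p_k$ whose coordinates $(X_j,Y_j)$ in some frame satisfy:
\begin{enumerate}
\item[(P1)] $X_j\in[0,1]$ for all $j$, and $X_{j+1}-X_j\ge1/B$ for $j<k$;
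\item[(P2)] $|Y_j-g_j(X_j)|\le\eta$ for all $j$;
\item[(P3)] no other point of $P$ has $|X|\le K$ and $|Y|\le K$.
\end{enumerate}
\end{theorem}

We may assume $\eps<1/(k-1)$. Put $\gamma=\eps/20$ and choose $B$ with $B^\gamma\ge4k$. Set
\[
 \Gamma=n^{2\gamma},\qquad
 s=\bigl\lceil n^{\frac{k-2}{k-1}}\Gamma^3\bigr\rceil,\qquad
 a_0=\frac{s\Gamma^3}{n},\qquad
 \kappa=\frac1{12K^2n}.
\]
Note that $a_0\ge n^{-1/2}\Gamma^6$. Throughout this section $n$ is large, constants may depend on $k,\eps,\eta,K$, and logarithms are natural. The area of a Borel set $E$ is denoted by $|E|$.

A \emph{probe} consists of the following data:
\begin{itemize}
\item a frame with $\sigma w=\kappa$;
\item intervals $U_1<\dots<U_k$ in $[x_0,x_0+\sigma]$, at pairwise distance at least $\sigma/B$;
\item Borel sets $A_j\subseteq\{x\in U_j,\ |Y-g_j(X)|\le\eta\}$, called its \emph{targets}.
\end{itemize}
Its \emph{guard} is the parallelogram $\{|X|\le K,\ |Y|\le K\}$, of area $1/(3n)$. Its $j$th \emph{window} is the part of the guard with $x\in U_j$, and it contains $A_j$.

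A \emph{placement} is a probe together with one point in each target. These $k$ points satisfy (P1) and (P2). A point $z$ \emph{spoils} a placement if it lies in the guard and is at distance at least $r$ from each of the $k$ points. Thus a placement with points in $P$ satisfies (P3) exactly when no point of $P$ spoils it.

\subsection{Many probes with controlled overlaps}

The following estimate allows us to bend lines.

\begin{lemma}\label{lem:bend}
Let $E\subseteq[0,1]^2$ and $h:[0,1]\to[-t,t]$ be Borel, and put
$R_h(u,v)=\int_0^1\one_E(x,ux+v+h(x))\,dx$. Then
\[
 \int_{\R^2}|R_h-R_0|^2\,du\,dv\le4\pi t|E|.
\]
\end{lemma}

\begin{proof}
Let $f(x,\xi)$ be the Fourier transform of $\one_E(x,\cdot)$. The Fourier transform of $R_h-R_0$ in $v$ is
\[
 \int_0^1f(x,\xi)\bigl(e^{2\pi i\xi h(x)}-1\bigr)e^{2\pi i\xi ux}\,dx.
\]
For $\xi\ne0$, Plancherel's theorem shows that its squared $L^2$ norm in $u$ is
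\[
 \frac1{|\xi|}\int_0^1|f(x,\xi)|^2\,\bigl|e^{2\pi i\xi h(x)}-1\bigr|^2\,dx
 \le4\pi t\int_0^1|f(x,\xi)|^2\,dx,
\]
where we used $|e^{i\theta}-1|^2\le2|\theta|$. Now integrate over $\xi$.
\end{proof}

\begin{proposition}\label{prop:probes}
Let $C\subseteq[0,1]^2$ be a Borel set of area $a\ge a_0$. There are $\phi>0$ and a family $\cL$ of $N_0=O(n^2)$ probes, all of whose targets lie in $C$ and have area $\phi a$, such that:
\begin{enumerate}
\item[(a)] $s\phi\le\Gamma^{-3}$ and $\phi N_0(s\phi)^{k-1}\ge\Gamma^3$;
\item[(b)] every point of the plane lies in $O(\Gamma\phi N_0)$ guards;
\item[(c)] two points at distance at least $r$ lie together in at most $\Gamma^{-3}\phi N_0$ guards;
\item[(d)] two points in different windows of one probe lie together in $O(1)$ guards.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choosing a scale.} Consider the lines $y=ux+v$ with $(u,v)\in[0,1]\times[-1,1]$. For an interval $U$ put
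\[
 m_U=\int_U\one_C(x,ux+v)\,dx,\qquad L=m_{[0,1]}.
\]
The integral of $L$ over all these lines is $a$, so the lines with $L\ge a/4$ contribute at least $a/2$.

For each such line, choose a $B$-adic interval $U\subseteq[0,1]$ that maximizes $m_U/|U|^\gamma$, breaking ties in a fixed order. The maximum exists because $m_U\le|U|$, and it is at least $L$. Hence $|U|^{1-\gamma}\ge a/4$, which gives $|U|\ge1/n$ and $m_U\ge Ln^{-\gamma}$.

By maximality, each of the $B$ children $U'$ of $U$ has $m_{U'}\le B^{-\gamma}m_U\le m_U/(4k)$. The children with $m_{U'}\ge m_U/(2B)$ carry at least half of $m_U$, so there are at least $2k$ of them. Choose $k$ pairwise nonadjacent ones, $U_1<\dots<U_k$.

Classify the lines by $\sigma=|U|$ and by the power of two $\mu$ with $\mu\le m_U/(2B)<2\mu$. There are $O(\log^2n)$ classes, and $L=O(n^\gamma\mu)$ in each class. So some class $\cG$, viewed as a set in the $(u,v)$-plane, satisfies
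\begin{equation}\label{eq:class}
 |\cG|\,\mu=\Omega\Bigl(\frac{a\,n^{-\gamma}}{\log^2n}\Bigr),\qquad
 \mu=\Omega(a\,n^{-\gamma}),\qquad \frac a\Gamma\le\mu\le\sigma\le1.
\end{equation}
Put $w=\kappa/\sigma$. From $a\ge n^{-1/2}\Gamma^6$ we obtain
\begin{equation}\label{eq:small}
 \sigma\ge n^{-1/2}\Gamma^5,\qquad w\le n^{-1/2}\Gamma^{-5},\qquad w/\mu\le\Gamma^{-10}.
\end{equation}
Each line in $\cG$ now determines a frame, in which $x_0$ is the left endpoint of its interval $U$.

\smallskip\emph{Bending the lines.} Let $U'$ be a $B$-adic interval of length $\sigma/B$, and let $X$ be the coordinate defined by its parent. For $1\le j\le k$ put
\[
 \tilde m_{U',j}=\frac1{2\eta}\int_{-\eta}^{\eta}\int_{U'}
 \one_C\bigl(x,\,ux+v+w(g_j(X)+\tau)\bigr)\,dx\,d\tau.
\]
Apply Lemma~\ref{lem:bend} to $E=C\cap(U'\times\R)$ with $t=Kw$, and use Jensen's inequality in $\tau$. Summing gives
\[
 \sum_{U',j}\int_{\R^2}|\tilde m_{U',j}-m_{U'}|^2\,du\,dv=O(wa).
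\]
Thus the lines for which some difference exceeds $\mu/2$ have measure $O(wa/\mu^2)$. This is at most $|\cG|/2$, by \eqref{eq:class} and~\eqref{eq:small}. Discard these lines.

On every remaining line, the set $C\cap\{x\in U_j,\ |Y-g_j(X)|\le\eta\}$ has area $2\eta w\,\tilde m_{U_j,j}\ge\eta w\mu$. Let $A_j$ be a subset of area exactly $\eta w\mu$, and put $\phi=\eta w\mu/a$. Then
\begin{equation}\label{eq:phi}
 \frac1{\Gamma\sigma n}\le\phi\le\frac1{na}.
\end{equation}

\smallskip\emph{Passing to a finite family.} Describe the lines with a given $U$ by $(u',v')=(\sigma u,\,ux_0+v)$. This change of variables has Jacobian $\sigma$, and the line becomes $y=u'X+v'$. For each $U$, take a maximal set of remaining lines that is $w$-separated in the maximum norm of these coordinates. Let $\cL$ be the resulting family of probes. Then $N_0=O(w^{-2})=O(n^2)$ and $N_0\ge\sigma|\cG|/(8w^2)$. By~\eqref{eq:class},
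\begin{equation}\label{eq:count}
 \phi N_0\ge\frac{\eta\sigma}{8w}\cdot\frac{|\cG|\mu}{a}\ge\frac{\sigma^2n}{\Gamma}.
\end{equation}

By \eqref{eq:phi}, $s\phi\le s/(na_0)=\Gamma^{-3}$. Since $k\ge3$ and $\sigma\le1$,
\[
 \phi N_0(s\phi)^{k-1}\ge\frac{\sigma^2n}{\Gamma}\Bigl(\frac{s}{\Gamma\sigma n}\Bigr)^{k-1}
 \ge\Gamma^{-k}s^{k-1}n^{2-k}\ge\Gamma^{2k-3}\ge\Gamma^3.
\]
This proves (a).

A given point $(x,y)$ has $|X|\le K$ for only $O(1)$ intervals $U$. For each of them, membership in the guard requires $|y-u'X-v'|\le Kw$, where $0\le u'\le\sigma$. This leaves $O(\sigma/w)=O(\sigma^2n)$ probes, and (b) follows from~\eqref{eq:count}.

A second point at horizontal distance $t$ confines $u'$ to an interval of length $O(w\sigma/t)$. So the two points lie together in $O(1+\sigma/t)$ guards. Taking $t\ge\sigma/B$ gives (d).

Finally, two points of a guard at distance at least $r$ have $t\ge r/3$, because $0\le u\le1$ and $2Kw\le r/3$. They therefore lie together in $O(\sigma/r)$ guards. By \eqref{eq:count} this is $O(\Gamma\phi N_0/(\sigma rn))$, and $\sigma rn\ge\Gamma^5/\log n$ by~\eqref{eq:small}. This gives (c).
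\end{proof}

\subsection{One container step}

Put $\Lambda=10\log n$.

\begin{proposition}\label{prop:step}
Fix $C$ and $\cL$ as in Proposition~\ref{prop:probes}. There is a procedure which, given a finite set $I\subseteq C$, selects a sequence of at most $ks$ points of $I$ and ends in one of two ways.
\begin{enumerate}
\item[(i)] It outputs a Borel set $C'$ with $I\subseteq C'\subseteq C$ and $|C'|\le(1-\Gamma^{-2})|C|$. The set $C'$ is determined by the selected sequence, and only finitely many sets $C'$ can occur.
\item[(ii)] It outputs a nonempty family of placements, using probes of $\cL$ and selected points, such that no point of the plane spoils more than a fraction $\Lambda^k/(s\Gamma)$ of them.
\end{enumerate}
\end{proposition}

\begin{proof}
We try to construct families $\cL=\cL_0\supseteq\cL_1\supseteq\dots\supseteq\cL_k$ with $|\cL_i|=N_i$, where
\[
 \theta_i=\lfloor\phi N_{i-1}/4\rfloor,\qquad N_i=s\theta_i.
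\]
By (a) and induction, for $1\le i\le k$ we have
\begin{equation}\label{eq:sizes}
 \phi N_{i-1}\ge8^{-k}\Gamma^3,\qquad
 \frac{s\phi}{8}N_{i-1}\le N_i\le\frac14N_{i-1}.
\end{equation}
The family $\cL_i$ is built in round $i$ as a disjoint union of $s$ \emph{pencils}. A pencil consists of $\theta_i$ probes of $\cL_{i-1}$ whose $i$th targets all contain one selected point of $I$. We call this point the \emph{apex} and assign it to these probes. So every probe in $\cL_k$ becomes a placement.

\smallskip\emph{Tests.} We monitor three types of subsets of $\cL$, called \emph{tests}. Each test $T$ has an allowance $\beta_T$.
\begin{enumerate}
\item $T(j,p)$ consists of the probes whose $j$th window contains $p$. Its allowance is $\Gamma\phi\log n$.
\item $T(j,p,z)$, for points $p,z$ at distance at least $r$, consists of the probes in $T(j,p)$ whose guard contains $z$. Its allowance is $\phi/\Gamma^2$.
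\item $T(z)$ consists of the probes whose guard contains $z$. Its allowance is $1/(s\Gamma)$.
\end{enumerate}
We identify tests of the same type that are equal as sets. The windows and guards are $O(n^2)$ parallelograms, so a point has $O(n^4)$ possible membership patterns. Hence there are at most $n^9$ tests. By (a), (b) and (c), every test satisfies $|T|\le\beta_TN_0$.

Put $T_0=T$. In round $i$, call a pencil $\Pi$ \emph{light} for $T$ if
\[
 |\Pi\cap T_{i-1}|\le\Lambda^{i-1}\beta_TN_i.
\]
Let $T_i$ be the set of probes of $T_{i-1}$ that lie in pencils of round $i$ which are light for $T$. We will maintain, for every test,
\begin{equation}\label{eq:inv}
 |T_i|\le\Lambda^i\beta_TN_i.
\end{equation}

\smallskip\emph{Round $i$.} Suppose that \eqref{eq:inv} holds for $i-1$. Put $\lambda_T=(\Lambda^{i-1}\beta_TN_i)^{-1}$. At any moment of the round, let $d_T$ be the number of probes of $T_{i-1}$ in the light pencils chosen so far. Define the potential, and the cost of a probe $\ell\in\cL_{i-1}$, by
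\[
 \Phi=\sum_Te^{\lambda_Td_T},\qquad
 \operatorname{cost}(\ell)=\sum_{T:\ \ell\in T_{i-1}}\lambda_Te^{\lambda_Td_T}.
\]
By \eqref{eq:inv} for $i-1$, the average cost over $\cL_{i-1}$ is at most $\Phi/N_i$. Call $\ell$ \emph{available} if it has not been used in this round and its cost is at most $4\Phi/N_i$. By Markov's inequality and~\eqref{eq:sizes}, at least half of $\cL_{i-1}$ is available.

Call a point of $C$ \emph{rich} if it lies in the $i$th target of at least $\theta_i$ available probes. If $I$ has a rich point, select one. The first $\theta_i$ of its available probes, in a fixed order, form the next pencil. If $I$ has no rich point, stop and let $C'$ be the set of points of $C$ that are not rich.

Adding a pencil increases each $\lambda_Td_T$ by at most $1$. Since $e^t-1\le2t$ on $[0,1]$, it increases $\Phi$ by at most twice the total cost of the pencil, hence by at most $8\Phi/s$. After $s$ steps we have $\Phi\le e^8n^9$. Thus $\lambda_Td_T\le\Lambda$ for all $T$, which is \eqref{eq:inv} for $i$.

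\smallskip\emph{Tests for later windows.} Let $T$ be a test of type 1 or 2, with index $j$ and point $p$, and consider a pencil of a round $i<j$. If the pencil meets $T$, then its apex and $p$ lie in different windows of one probe. By (d), the pencil meets $T$ in $O(1)$ probes. As $i\le k-1$, \eqref{eq:sizes} gives $\beta_TN_i\ge\phi N_i/\Gamma^2\ge8^{-k}\Gamma$. So the pencil is light, and therefore
\begin{equation}\label{eq:full}
 T_i=T\cap\cL_i\qquad\text{for tests of types 1 and 2 with }j>i.
\end{equation}

\smallskip\emph{If the procedure stops in round $i$.} Clearly $I\subseteq C'$. The state of the procedure depends only on which targets contain each selected point. This gives the assertions in (i) on how $C'$ is determined.

The $i$th targets of the available probes have total area at least $N_{i-1}\phi a/2$, counted with multiplicity. The points that are not rich account for at most $\theta_ia\le N_{i-1}\phi a/4$ of this. By \eqref{eq:inv} and~\eqref{eq:full}, each point lies in the $i$th window of at most $\Lambda^{k}\Gamma\phi N_{i-1}$ probes of $\cL_{i-1}$. So the rich points have area at least $a/(4\Lambda^k\Gamma)\ge a/\Gamma^2$. This proves (i).

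\smallskip\emph{If all the rounds are completed.} Fix a point $z$. Consider a pencil of round $i$ whose apex $p$ is at distance at least $r$ from $z$. Its probes in $T(z)$ belong to $T(i,p,z)\cap\cL_{i-1}$. By \eqref{eq:full}, \eqref{eq:inv} and~\eqref{eq:sizes}, their number is at most
\[
 \frac{\Lambda^{i-1}\phi N_{i-1}}{\Gamma^2}
 \le\frac{8\Lambda^{i-1}N_i}{s\Gamma^2}
 \le\frac{\Lambda^{i-1}N_i}{s\Gamma}.
\]
So this pencil is light for $T(z)$. It follows that $T(z)_k$ contains every probe of $\cL_k$ whose placement is spoiled by $z$. Now \eqref{eq:inv} gives (ii).
\end{proof}

\subsection{The containers and the sampling step}

Before sampling, we build a tree of containers with root $[0,1]^2$. For each container $C$ of area at least $a_0$, fix a family of probes by Proposition~\ref{prop:probes}. Its children are all the possible outputs $C'$ in Proposition~\ref{prop:step}(i). The tree is finite and has depth at most $\lceil\Gamma^2\log n\rceil$.

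From now on we consider only placements that use probes from this tree. Order the placements on sample points first by their probe and then by the labels of their points.

\begin{lemma}\label{lem:spoil}
With probability tending to one, the following holds for every $S\subseteq P$ with $|S|\le ks$. If every placement with points in $S$ is spoiled by some point of $P$, then there is a set of at most $3ks\log n$ points that spoils them all.
\end{lemma}

\begin{proof}
Put $M=\lceil2ks\log n\rceil$, and start with $Z=S$. As long as some placement in $S$ has no point of $Z$ in its guard apart from its own $k$ points, take the first such placement. Add to $Z$ a point of $P$ that spoils it. If this process ends in fewer than $M$ steps, then $Z$ is the required set.

Otherwise we obtain distinct sample points $z_1,\dots,z_M$ outside $S$, where each $z_t$ lies in a guard determined by $S,z_1,\dots,z_{t-1}$. For a fixed choice of labels, this has probability at most $(3n)^{-M}$. There are at most $(n+1)^{ks}n^M$ choices of labels, and $(n+1)^{ks}3^{-M}=o(1)$.
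\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The expected number of sample points outside $P$ is at most $\pi r^2n^2=o(n)$. So $|P|\ge n/2$ with probability tending to one.

Assume that the conclusion of Lemma~\ref{lem:spoil} holds. Let $I\subseteq P$ contain no $k$ points satisfying (P1)--(P3). Then every placement in $I$ is spoiled by a point of $P$. Apply Proposition~\ref{prop:step} to $I$ repeatedly, starting at the root.

Outcome (ii) cannot occur. If it did, the lemma applied to the selected points would give $3ks\log n$ points that spoil all the output placements. But these points spoil at most a fraction $3k\Lambda^k\log n/\Gamma<1$ of them. Hence $I$ is contained in a leaf of the tree, which has area less than $a_0$.

Record the labels of the selected points, with a separator after each application. The record has length at most $t=\lceil s\Gamma^2\log^2n\rceil$, so there are at most $(n+2)^t$ possible records. Fix a record and condition on the positions of the points named in it. These determine at most one leaf, and the other sample points remain independent and uniform.

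Put $h=\lceil8s\Gamma^3\rceil$. The probability that at least $h$ of the other points lie in this leaf is at most $(ena_0/h)^h\le e^{-h}$. Since $t\log(n+2)=o(h)$, a union bound shows that, with probability tending to one, this happens for no record. In that case every $I$ as above satisfies
\[
 |I|\le t+h\le n^{\frac{k-2}{k-1}}\Gamma^7<n^{\frac{k-2}{k-1}+\eps}.\qedhere
\]
\end{proof}

\section{The bounds for 5-polytopes}\label{sec:five}

\subsection{From isolated patterns to faces}

We treat all odd dimensions together. Let $d\ge5$ be odd, put $b=d-3$, and define
\[
 \nu(x,y)=(x,x^2,\dots,x^b,y,xy,y^2)\in\R^d.
\]
Affine functions on $\R^d$ correspond to the polynomials in
\[
 \cV=\operatorname{span}\{1,x,\dots,x^b,y,xy,y^2\}.
\]
Since $b\ge2$, this space has the same description in the coordinates $(X,Y)$ of any frame.

Almost surely no $d+1$ of the lifted sample points lie on a hyperplane, because the relevant determinant is a nonzero polynomial. Every lifted point is a vertex of their convex hull, because $\cV$ contains the squared distance from any given point. Thus the lift of any $m\ge d+1$ points of $P$ spans a simplicial $d$-polytope with $m$ vertices. A subset is the vertex set of a face if some $F\in\cV$ vanishes on it and is positive at the other points.

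\begin{lemma}\label{lem:face}
For every $B$ there are a continuous function $g:[0,1]\to[0,2]$ and constants $0<\eta\le1$, $K\ge3$ with the following property. Let $X_1,\dots,X_d\in[0,1]$ be at pairwise distance at least $1/B$, and let $|Y_j-g(X_j)|\le\eta$. Then some $F\in\cV$ vanishes at all the points $(X_j,Y_j)$, is positive outside $[-K,K]^2$, and is negative on $[0,1]\times[-\eta,\eta]$.
\end{lemma}

\begin{proof}
Let $\cV_0$ be the $d$-dimensional space spanned by $1,X,\dots,X^b,Y,XY$. On the curve $(X,Y)=(t^2-1,t)$ it restricts to the span of the $d$ monomials
\[
 1,t^2,\dots,t^{2b},\ t,\ t^3.
\]
By Descartes' rule of signs, a nonzero combination of these has at most $d-1$ positive roots. Hence evaluation at any $d$ distinct points of the arc $Y=\sqrt{X+1}$, $0\le X\le1$, is an isomorphism $\cV_0\to\R^d$.

The set of $1/B$-separated tuples in $[0,1]^d$ is compact. So the inverse of this map remains uniformly bounded when the points are moved slightly in the vertical direction. We can therefore fix $0<\tau\le1/2$ such that, with
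\[
 g(X)=\sqrt{X+1-\tau X^b},
\]
the inverse is uniformly bounded for all the tuples in the statement, provided $\eta$ is small enough.

Put $F_0=Y^2+\tau X^b-X-1$. As $b$ is even, there is $K\ge3$ such that
\[
 F_0\ge\frac\tau2\,(1+X^b+Y^2)\qquad\text{outside }[-K,K]^2.
\]
The values of $F_0$ at the given points are $O(\eta)$. They are interpolated by some $H\in\cV_0$ with coefficients $O(\eta)$, and then $|H|=O(\eta)(1+X^b+Y^2)$ everywhere. Also $F_0\le\eta^2-1/2$ on $[0,1]\times[-\eta,\eta]$. For small $\eta$, the polynomial $F=F_0-H$ has all three properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{The construction.} Take $d=5$. Let $B>10$ be at least as large as the constants of Theorem~\ref{thm:planar} for $k=3,4,5$, with $\eps/2$ in place of $\eps$. Take $g,\eta,K$ from Lemma~\ref{lem:face}. Sample $2n$ points, and apply Theorem~\ref{thm:planar} for these three values of $k$, with every $g_j$ equal to $g$. With probability tending to one, all three conclusions hold. Let $Q$ be the convex hull of the lift of any $n$ points of $P$.

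Every set of at least $n^{\frac{k-2}{k-1}+\eps}$ of these points contains a $k$-tuple satisfying (P1)--(P3). If $k<5$, add $5-k$ auxiliary points on the curve $Y=g(X)$, keeping all the $X$-coordinates $1/B$-separated. This is possible since $B>10$. Lemma~\ref{lem:face} gives $F\in\cV$ that vanishes on the tuple. By (P3), $F$ is positive at every other point of $P$. So the tuple spans a face of $Q$.

\medskip\noindent\emph{The converse.} We use the standard deletion argument. Let $Q$ be any simplicial $5$-polytope, and take any $m$ of its vertices. A face of $Q$ spanned by some of these vertices is also a face of their convex hull. By the Upper Bound Theorem~\cite{McM}, a polytope of dimension at most $5$ with $m$ vertices has $O(m^2)$ faces.

Keep each of the $m$ vertices with probability $cm^{-1/(k-1)}$, for a small constant $c>0$. Then delete one vertex from each surviving face with $k$ vertices. This leaves a $k$-independent set of expected size $\Omega(m^{(k-2)/(k-1)})$. So $O(m^{1/(k-1)})$ colors suffice to color half of any $m$ vertices. Repeating this and summing a geometric series gives $\chi_k(Q)=O(n^{1/(k-1)})$.

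The last sentence of the theorem follows from the case $k=5$ and the inequality $\chi_5(Q)\ge n/\alpha_5(Q)$. \qed

\subsection{Proof of Corollary~\ref{cor:embed}}

A Schlegel diagram of the polytope $Q$ from Theorem~\ref{thm:main} embeds all its proper faces, except for one facet, in $\R^4$. Omitting one facet increases $\alpha_5$ by at most one and does not affect $\alpha_3$ or $\alpha_4$. This proves the lower bound.

For the upper bound we use the following case of the Gr\"unbaum--Kalai--Sarkaria inequality, proved by Adiprasito~\cite{Adi}: a two-dimensional simplicial complex that embeds piecewise linearly in $\R^4$ has at most four times as many triangles as edges. Thus a geometric simplicial complex with $m$ vertices in $\R^4$ has $O(m^2)$ triangles.

The link of each edge is a planar graph, so the number of tetrahedra through an edge is at most three times the number of triangles through it. Each tetrahedron lies in at most two $4$-simplices. Hence any $m$ vertices of an embeddable $k$-uniform hypergraph, $3\le k\le5$, span $O(m^2)$ of its edges. The deletion argument above now applies. \qed

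\section{The lower bound in higher dimensions}\label{sec:high}

We prove Theorem~\ref{thm:high}. For odd $d$, use the construction of Section~\ref{sec:five} with $k=d$. It shows that for every $\eps>0$ and all large $n$, every set of $n^{\frac{d-2}{d-1}+\eps}$ vertices contains a facet.

Now let $d\ge6$ be even. Take $B$ from Theorem~\ref{thm:planar} with $k=d$, and take $\nu,\cV,g,\eta,K$ as in Section~\ref{sec:five} for the odd dimension $d-1$. Apply Theorem~\ref{thm:planar} to $2n$ sample points, with
\[
 g_1=\dots=g_{d-1}=g,\qquad g_d=0.
\]
Choose $n$ points of $P$, and list them as $q_1,\dots,q_n$ by increasing $x$-coordinate. For a large number $\lambda$, lift $q_i$ to
\[
 \bigl(\nu(q_i),\lambda^i\bigr)\in\R^d.
\]
The affine determinant of $d+1$ lifted points is a polynomial in $\lambda$. Its leading coefficient is, up to sign, the affine determinant of $d$ of the points $\nu(q_i)$, which is almost surely nonzero. So the convex hull is simplicial for large $\lambda$. Every lifted point is a vertex, because its projection to $\R^{d-1}$ is a vertex.

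Let $p_1,\dots,p_d$ be chosen points that satisfy (P1)--(P3), and write $p_d=q_{i_0}$. Lemma~\ref{lem:face} gives $F\in\cV$ that vanishes at $p_1,\dots,p_{d-1}$, is negative at $p_d$, and is positive at all the other $q_i$.

Put $h(q_i)=\lambda^{i-i_0}$. This function is positive and equals $1$ at $p_d$. It tends to $0$ at $p_1,\dots,p_{d-1}$ as $\lambda\to\infty$, since these points lie to the left of $p_d$. Their images under $\nu$ are affinely independent, so we can choose $H_\lambda\in\cV$ that agrees with $h$ on them and has coefficients tending to $0$. Set
\[
 c_\lambda=\frac{-F(p_d)}{1-H_\lambda(p_d)},\qquad
 F_\lambda=F+c_\lambda(h-H_\lambda).
\]
Then $F_\lambda$ is an affine function of the lifted point, and it vanishes at $p_1,\dots,p_d$. Since $c_\lambda\to-F(p_d)>0$, at every other $q_i$ we have $F_\lambda\ge F-c_\lambda H_\lambda>0$ for large $\lambda$. So $p_1,\dots,p_d$ span a facet.

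There are finitely many tuples, so one value of $\lambda$ works for all of them. This gives $\alpha_d\le(2n)^{\frac{d-2}{d-1}+\eps}$ for every $\eps>0$ and all large $n$, and completes the proof. \qed

\end{document}
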